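\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Nonlinear far field of interacting Bloch waves in one-dimensional photonic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct exact beams in a nonlinear periodic medium whose far field is a
prescribed sum of Bloch waves with explicit logarithmic self- and cross-phase
shifts. The construction works for every one-dimensional lattice, at any power,
and for either sign of the nonlinearity. It covers all smooth spectra on
finitely many bands that satisfy finitely many linear conditions.
\end{abstract}

\maketitle

{\em Diffraction} lowers the intensity of a beam in a planar medium as $1/z$.
The phase accumulated through {\em Kerr nonlinearity} therefore grows as
$\ln z$, and the propagation never becomes linear. In a periodic structure, such
as a waveguide array or an optical lattice holding a condensate, several Bloch
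waves with normal and anomalous diffraction travel along each ray, and they
interact over the same unbounded distance.

Sukhorukov, Neshev, Krolikowski, and Kivshar~\cite{SNKK} expressed the linear far
field of a lattice through the Bloch-wave spectrum, and examined the nonlinear
regime by simulation and experiment. Rigorous linear asymptotics and decay
estimates are given in Refs.~\cite{Kor,Cuc}. In a homogeneous medium the
logarithmic phase is well understood~\cite{Oza,HN}. There, solutions with a
prescribed large far field of low regularity were recently obtained for
defocusing nonlinearity~\cite{KM} and for both signs~\cite{SW}. In lattices,
small solutions are known to scatter for nonlinearities $|E|^{p-1}E$ with
$p\ge7$~\cite{CV}, where no phase shift arises. The cubic interaction of Bloch
pulses has been described over finite intervals of a slow
variable~\cite{BF,GMS}. However, we know of no rigorous description of
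{\em the far field in a Kerr lattice}, even at small power.

In this Letter we extend the far-field relation of Ref.~\cite{SNKK} to the full
nonlinear equation, with an error bound and with no restriction on the power. In
the language of scattering theory, we construct a modified wave operator. Two
facts make this possible. First, Bloch waves that share a group velocity can be
phase matched only along finitely many rays, whatever the lattice. Second,
perturbations of the far field grow more slowly than any power of $z$, although
focusing and defocusing waves overlap in it.

\medskip
{\em Model.} We scale the lattice period and the diffraction coefficient to
unity and consider
\begin{equation}\label{NLS}
 i\partial_zE-HE+{\cal F}(x,|E|^2)E=0,\qquad H=-\partial_x^2-\nu(x).
\end{equation}
The index profile $\nu$ is any real bounded function of period one. Adding a
constant to it, we assume $H\ge0$. The function ${\cal F}(x,I)$ is real, smooth,
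and 1-periodic in $x$, with ${\cal F}(x,0)=0$. We put
$g(x)=\partial_I{\cal F}(x,0)$ and make no assumption on its sign. This includes
Kerr media and the saturable photorefractive model of Ref.~\cite{SNKK}. Norms
without a subscript are $L^2$ norms.

Bloch waves have the form $\psi(x)e^{i\kappa x-i\omega z}$, so that $-\omega$ is
the propagation constant. The periodic function $\psi$ satisfies
\[
 H_\kappa\psi=\omega\psi,\qquad H_\kappa=P_\kappa^2-\nu,\qquad
 P_\kappa=-i\partial_x+\kappa,\qquad \int_0^1|\psi|^2dx=1 .
\]
The dispersion relation is $\cos\kappa=\Delta(\omega)$, where $\Delta$ is half
the trace of the transfer matrix. It defines analytic curves on the cylinder
$(\kappa\bmod2\pi,\omega)$, which cross only at closed gaps. Along these curves
$\psi$ can be chosen analytic in $\kappa$, with values in
$W^{2,\infty}$~\cite{East,Kato}. Every field is a superposition
$\int B\psi e^{i\kappa x}d\kappa$ over the curves, with power
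$2\pi\int|B|^2d\kappa$, and $B$ is its {\em Bloch-wave spectrum}.

The group velocity is $v=d\omega/d\kappa$ and the effective diffraction
coefficient is $D=d^2\omega/d\kappa^2$. No curve is a straight line, because
$\Delta$ is nonconstant and unbounded as $\omega\to-\infty$. An arc on which
$D\neq0$ can be parametrized by $v$, and we call it a {\em branch}. With primes
on branch quantities denoting $v$-derivatives, the branch $j$ satisfies
\begin{equation}\label{branch}
 \kappa_j'=1/D_j,\qquad \omega_j'=v\kappa_j',\qquad
 \phi_j'=\kappa_j,\quad\hbox{where }\phi_j=v\kappa_j-\omega_j .
\end{equation}

\medskip
{\em General analytical approach.} We fix any number $N$ of lowest bands and
define a set $Z$ of {\em exceptional velocities}. It contains
\begin{itemize}
\item[(a)] the velocities of those waves in these bands that have $D=0$ or lie
at a closed gap.
\end{itemize}
These are finite in number. Over each remaining interval of velocities the $N$
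bands form finitely many branches, labelled $j,l,m$. We also put $v$ in $Z$ if
one of the following holds at $v$:
\begin{itemize}
\item[(b)] $D_j+D_l=0$ for some $j,l$;
\item[(c)] $\cos(\kappa_j+\kappa_l-\kappa_m)=\Delta(\omega_j+\omega_l-\omega_m)$
for some $j,l$ and $m\notin\{j,l\}$;
\item[(d)] for some $j,l$, a pair of Bloch waves other than the pair $j,l$, from
any bands and both of velocity $v$, has
$\kappa+\tilde\kappa\equiv\kappa_j+\kappa_l \pmod{2\pi}$ and
$\omega+\tilde\omega=\omega_j+\omega_l$.
\end{itemize}
Conditions (c) and (d) describe four-wave mixing and parametric amplification.
From now on the labelled branches are those over the components of
$\mathbb R\setminus Z$. A spectrum $B$ on the $N$ bands is {\em admissible} if
it is smooth in $\kappa$ on the closure of each such branch, and vanishes at the
ends together with its first $n_0$ derivatives.

For such a spectrum we define the nonlinear far field, at $v=x/z$, by
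\begin{gather}
 U(x,z)=\frac1{\sqrt z}\sum_j b_j(v)\,\psi_j(x;v)\,
        \exp\big[iz\phi_j(v)+ih_j(v)\ln z\big],\label{far}\\
 b_j=\sqrt{\frac{2\pi}{|D_j|}}\,e^{-i(\pi/4)\,{\rm sign}D_j}B(\kappa_j),
 \qquad h_j=\sum_lG_{jl}|b_l|^2,\label{bh}\\
 G_{jj}=\int_0^1g|\psi_j|^4dx,\qquad
 G_{jl}=2\int_0^1g|\psi_j|^2|\psi_l|^2dx\quad(l\ne j).\nonumber
\end{gather}
The sums run over the branches that have velocity $v$. For $g=0$ this is the
linear relation of Ref.~\cite{SNKK}, where the factor $\sqrt{2\pi}$ is printed
as $\sqrt\pi$.

\smallskip
{\bf Theorem.} {\em For every $\nu$ and $N$ the set $Z$ is finite, and there is
an integer $n_0=n_0(\nu,N)$ such that the following holds for every ${\cal F}$
and every admissible $B$, of any size.}

(i) {\em For some $z_0\ge2$, Eq.~(\ref{NLS}) has a solution
$E\in C([z_0,\infty);H^1)$ with}
\begin{equation}\label{main}
 \|E(z)-U(z)\|_{H^1}\le Cz^{-1}\ln^2z .
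\end{equation}
{\em It is the only solution with $\|E-U\|_{H^1}=O(z^{-\beta})$ for some
$\beta>1/2$. If $|{\cal F}(x,I)|\le C(1+I)$, it extends to $z=0$ and so
determines an input beam.}

(ii) {\em For each $\varepsilon>0$ there are $c,C>0$ such that any solution
$\tilde E$ with $\|\tilde E(z_0)-E(z_0)\|_{H^1}=\eta$ obeys
$\|\tilde E(z)-E(z)\|_{H^1}\le C\eta z^\varepsilon$ for
$z_0\le z\le c\,\eta^{-2/(1+2\varepsilon)}$.}

\smallskip
Admissible spectra have finite codimension among the spectra that are smooth on
the closed branches. Their union over $N$ is dense in $L^2$. The bound
(\ref{main}) also holds pointwise, uniformly in $x$, while $U$ is of order
$z^{-1/2}$. We now prove the theorem in four stages.

\medskip
{\em Phase matching.} The finiteness of $Z$ rests on the following property of
the dispersion relation. Its proof uses the classical device of isolating one
root of an equation by analytic continuation.

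\smallskip
{\bf Lemma 1.} {\em For distinct branches over a common interval, taken from any
bands, the functions $\kappa_j'(v)$ are linearly independent.}

\smallskip
{\em Proof.} By Eq.~(\ref{branch}), a linear relation gives
$\sum c_j\omega_j={\rm const}$. Suppose that $c_1\ne0$. Differentiating the
dispersion relation, we find
\[
 \Gamma(\omega_j)=u,\qquad u=v^2,\qquad
 \Gamma=\frac{1-\Delta^2}{(d\Delta/d\omega)^2}.
\]
The two waves with a given $\omega$ inside a band have opposite velocities. On a
subinterval with $v\neq0$, the $\omega_j$ are therefore distinct local inverses
of $\Gamma$.

We use these standard facts~\cite{East,MW}. The function $\Delta$ is entire, and
$\Delta=\cos\sqrt\omega+O(|\omega|^{-1/2}e^{|{\rm Im}\sqrt\omega|})$; this
expansion may be differentiated. The zeros of $d\Delta/d\omega$ are real and
simple, with one inside each open finite gap, one at each closed gap, and no
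others. Hence the only poles of $\Gamma$ are double poles, one in each open
finite gap. Also $\Gamma/4\omega\to1$, both on the circles
$|\omega|=\pi^2(n+\frac12)^2$, $n\to\infty$, and as $\omega\to-\infty$.

Let $u<0$. Since $\Gamma$ vanishes at the edges of the open gaps and is negative
inside them, the equation $\Gamma=u$ has two roots in each open finite gap and
one root below the spectrum. By the argument principle, the roots inside a large
circle outnumber the poles by exactly one. The roots just listed are therefore
simple, and there are no others. As $u\to-\infty$, the root below the spectrum
tends to $-\infty$, and {\em each of the others stays in its own bounded gap}.

Now start from a regular value $u_0>0$. Join $\omega_1(u_0)$ to a point below
the spectrum by a path that avoids the poles of $\Gamma$ and all preimages of
its critical values. This is possible because that set is countable. The image
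of the path under $\Gamma$ is a compact path of regular values. Every $\omega_j$
continues along it, since no root can cross a circle on which $|\Gamma|$ exceeds
the maximum of $|u|$ on the path. The continued roots remain distinct and still
satisfy the relation. At the end, $\omega_1$ is the root below the spectrum and
the others lie in finite gaps. Letting $u\to-\infty$ gives a contradiction.
$\square$

\smallskip
Suppose that $Z$ accumulates at $v_0$ from one side. Since $H\ge0$, condition
(d) involves only bounded values of $\omega$, and so only finitely many arcs.
The zeros of $d\omega/d\kappa-v_0$ have finite order. Thus on that side of $v_0$
the relevant waves form finitely many branches, which are analytic in
$t=|v-v_0|^{1/n}$ up to $t=0$, for a suitable $n$. One of (b)--(d) must then
hold identically on an interval.

In case (b) this gives $\kappa_j'+\kappa_l'=0$, and in case (d) it gives
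$\kappa'+\tilde\kappa'=\kappa_j'+\kappa_l'$ with a different pair on the left.
Both contradict Lemma~1. In case (c), put $K=\kappa_j+\kappa_l-\kappa_m$ and
$\Omega=\omega_j+\omega_l-\omega_m$. Lemma~1 gives $K'\not\equiv0$, and
$\Omega'=vK'$. Hence $(K,\Omega)$ is itself a branch on a subinterval. The
relation $K'+\kappa_m'=\kappa_j'+\kappa_l'$ then forces $m\in\{j,l\}$, which was
excluded. So $Z$ is finite.

\medskip
{\em Beam ansatz.} We use a two-scale expansion, as in Ref.~\cite{GMS}. For a
phase $\Phi(v)$ put $K=\Phi'$ and $\Omega=vK-\Phi$. Let $A(z,v,y)$ be periodic
in $y$ and evaluated at $v=x/z$, $y=x$. Direct differentiation gives
\begin{equation}\label{wkb}
 (i\partial_z-H)\frac{e^{iz\Phi}A}{\sqrt z}
 =\frac{e^{iz\Phi}}{\sqrt z}
 \Big[\Omega-H_K+i\partial_z+\frac iz{\cal T}+\frac{\partial_v^2}{z^2}\Big]A,
 \qquad {\cal T}=(2P_K-v)\partial_v+K'-\tfrac12 ,
\end{equation}
where $H_K$ and $P_K$ act in $y$. On a branch, the $v$-derivative of the
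eigenvalue equation is the first of the identities
\begin{equation}\label{ids}
 (\omega-H_\kappa)\psi'=\kappa'(2P_\kappa-v)\psi,\qquad
 \langle\psi,(2P_\kappa-v)\psi\rangle=0,\qquad
 \langle\psi,(2P_\kappa-v)\psi'\rangle=\tfrac12-\kappa' .
\end{equation}
Its scalar product with $\psi$ over a period gives the second. Its scalar
product with $\psi'$ shows that the left side of the third is real, and the
third then follows by differentiating the second. In particular
${\cal T}(a\psi)\perp\psi$ for every $a(v)$.

Call a residual term $z^{-1/2}e^{iz\Phi}A$ {\em removable} in two cases: if
$\Phi=\phi_j+\phi_l-\phi_m$ with $m\notin\{j,l\}$, or if $\Phi=\phi_j$ and
$A\perp\psi_j$. By (c) and (a), respectively, $(H_K-\Omega)^{-1}A$ then exists
for $v\notin Z$. Adding a correction with this amplitude cancels the term. It
leaves only the last three terms of Eq.~(\ref{wkb}), applied to the correction.

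Put $a_j=b_je^{ih_j\ln z}$. In $(i\partial_z-H)U+g|U|^2U$, the terms of order
$1/z$ with phase $\phi_j$ have the projection
\[
 i\partial_za_j+z^{-1}\sum_lG_{jl}|a_l|^2a_j=0
\]
on $\psi_j$. This is the origin of Eq.~(\ref{bh}). All terms of order $1/z$ are
thus removable, and we denote the sum of their corrections by $U_1$.

Near a point of $Z$, the coefficients in this construction have at most poles in
$t$. For the inverse operators this follows from the analytic Fredholm theorem.
Each amplitude contains a factor $b_j$ or $b_j'$. We can therefore choose $n_0$,
depending only on $\nu$ and $N$, so that all amplitudes and residuals, with the
finitely many derivatives used here, vanish at $Z$. No extra terms then arise on
the exceptional rays.

The amplitudes have bounded support in $v$, and each $v$-derivative costs at
most a factor $\ln z$. With ${\cal N}(E)={\cal F}(x,|E|^2)E$ and $E_a=U+U_1$, we
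obtain
\begin{equation}\label{res}
 \|U_1\|_{H^1}\le Cz^{-1}\ln z,\qquad
 \|{\cal R}\|_{H^1}\le Cz^{-2}\ln^2z,\qquad
 {\cal R}=(i\partial_z-H)E_a+{\cal N}(E_a).
\end{equation}
Indeed, the terms of ${\cal N}(E_a)-g|U|^2U$ are either quintic or contain $U_1$
and two more factors, and both kinds obey this bound.

\medskip
{\em Stability of the far field.} Let $S(z,s)$ be the real-linear propagator of
\begin{equation}\label{lin}
 i\partial_zw=Hw-Lw,\qquad Lw=g\,(2|U|^2w+U^2\bar w).
\end{equation}
Since $L=O(1/z)$, Gronwall's inequality bounds $S$ by a power of the ratio of
the distances, with an exponent that grows with the beam power. We prove instead
that, for every $\varepsilon>0$,
\begin{equation}\label{stab}
 \|S(z,s)\|_{H^1\to H^1}\le C_\varepsilon\max(z/s,s/z)^\varepsilon,
 \qquad z,s\ge2 .
\end{equation}
As in the homogeneous problem~\cite{SW}, we work on blocks $[T,\Lambda T]$, with
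$\Lambda$ fixed and $T\to\infty$. On a block $\|S\|\le\Lambda^C$. The new task
is to control the coupling between all Bloch waves.

Since $U$ vanishes on the exceptional rays, there is a cutoff
$\chi_0\in C_c^\infty(\mathbb R\setminus Z)$ with
$|g(1-\chi_0(v))U^2|\le\varepsilon/z$. Take
$\chi\in C_c^\infty(\mathbb R\setminus Z)$ equal to one near
${\rm supp}\,\chi_0$. For an interval $J\subset[T,\Lambda T]$ define
\[
 Q_Jf=i\int_Je^{irH}\,g\chi_0U(r)^2\,\overline{e^{-irH}f}\,dr .
\]
A {\em slow packet} on the branch $k$ is a field
\begin{equation}\label{packet}
 f_k=\int_{|\xi|\le R\sqrt T}\hat q_k(\xi)f_{k,\xi}\,d\xi,\qquad
 f_{k,\xi}=\int_{{\rm branch}\ k}\chi(v)\,\psi\,e^{i\kappa(x-\xi)}d\kappa .
\end{equation}
The next two lemmas show that the amplifying term of Eq.~(\ref{lin}) generates
only slow packets, and that these grow at most logarithmically.

\smallskip
{\bf Lemma 2.} {\em Given $\Lambda$ and $\eta>0$, there is $R$ with the
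following property. For large $T$, all $J\subset[T,\Lambda T]$, and all
$\|f\|\le1$, there are slow packets with $\|Q_Jf-\sum_kf_k\|\le\eta$ and
$\|\hat q_k\|\le C(\|Q_Jf\|+\eta)$, where $C$ is an absolute constant.}

\smallskip
{\em Proof.} Constants in the estimates below may depend on $\Lambda$, but not
on $J$ or $T$. We first remove the high bands. Let $p=e^{-irH}f$ and
$\tilde p=e^{-irH}\tilde f$, and let one of them have spectrum in
$\omega\ge M$. Then
\[
 p\tilde p=\int_0^\infty i\partial_r\big[(e^{-\tau H}p)(e^{-\tau H}\tilde p)\big]d\tau .
\]
Both $g\chi_0U^2$ and its $r$-derivative are $O(1/r)$. Integration by parts in
$r$ therefore gives
$|\langle\tilde f,Q_Jf\rangle|\le C\|f\|\|\tilde f\|/M$. We fix $M$ large, and
above the $N$ bands, and keep only waves with $\omega\le M$.

In the Bloch representation, $Q_J$ acts on the conjugate spectrum of $f$ with a
kernel proportional to
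\[
 \int_Jdr\,e^{ir(\omega+\tilde\omega)}\int dx\;
 g\chi_0U^2\,\overline{\psi\tilde\psi}\,e^{-i(\kappa+\tilde\kappa)x}.
\]
Consider the term $j,l$ of $U^2$. Expand the periodic factor
$g\psi_j\psi_l\overline{\psi\tilde\psi}$ in harmonics $e^{2\pi inx}$, and
substitute $x=rv$. For large $|n|$ the phase is nonstationary, and these
harmonics contribute $O(r^{-2}\ln^2r)$ in total to the inner integral. For each
remaining $n$, a stationary point $v_*$ satisfies
\[
 \kappa_j(v_*)+\kappa_l(v_*)=\kappa+\tilde\kappa-2\pi n .
\]
By (b) it is unique and nondegenerate. The stationary-phase
theorem~\cite{Stein} gives the kernel, up to a uniform error
$O(T^{-1/2}\ln^CT)$, as a finite sum of terms
\[
 {\cal K}=\alpha\int_Jr^{-1/2+ih}e^{ir\Theta}dr,\qquad
 \Theta=\omega+\tilde\omega-\omega_j(v_*)-\omega_l(v_*).
\]
Here $h=h_j(v_*)+h_l(v_*)$, and $\alpha(\kappa,\tilde\kappa)$ is smooth and
supported where $v_*\in{\rm supp}\,\chi_0$. The error tends to zero in operator
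norm, since the wavenumbers range over a compact set. Integration by parts and
Eq.~(\ref{branch}) give
\begin{equation}\label{ker}
 |{\cal K}|\le\frac{C\sqrt T}{1+T|\Theta|},\qquad
 \partial_\kappa\Theta=v-v_*,\qquad
 \partial_{\tilde\kappa}\Theta=\tilde v-v_* ,
\end{equation}
where $v,\tilde v$ now denote the velocities of the two waves. We use a finite
partition of unity and the Schur test, which bounds the squared norm by
$\sup\int|{\cal K}|d\kappa\cdot\sup\int|{\cal K}|d\tilde\kappa$. There are three
kinds of points.

(1) Near a point with $\Theta\ne0$, the norm is $O(T^{-1/2})$.

(2) Let $\Theta=0$ and, say, $\partial_\kappa\Theta\ne0$. The first Schur
integral is $O(T^{-1/2}\ln T)$. At fixed $\kappa$, the analytic function
$\Theta$ cannot vanish identically in $\tilde\kappa$. Otherwise $\tilde v=v_*$,
and the second wave would run along a branch with
$\tilde\kappa'=\kappa_j'+\kappa_l'$, contrary to Lemma~1. So some derivative
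$\partial_{\tilde\kappa}^m\Theta$, $m\ge1$, is nonzero nearby. The set where
$|\Theta|<\theta$ then has $\tilde\kappa$-measure $O(\theta^{1/m})$. The second
Schur integral is thus $O(T^{1/2-c})$ with $c>0$, and the norm tends to zero.

(3) Let $\Theta=0$ and $\nabla\Theta=0$. Then $v=\tilde v=v_*$, and by (d) the
two waves lie on the branches $j$ and $l$, say in this order. Nearby, $\Theta$
and $\nabla\Theta$ vanish on the whole curve $v=\tilde v$. On this curve
\[
 \partial_\kappa^2\Theta=D_j^2/(D_j+D_l)\ne0 .
\]
Hence $|\Theta|\ge c(v-\tilde v)^2$ and $|\nabla\Theta|\le C|v-\tilde v|$. Split
${\cal K}$ with a smooth cutoff at $|v-\tilde v|\sim\rho T^{-1/2}$. By
Eq.~(\ref{ker}), the outer part has norm $O(1/\rho)$, and we fix $\rho$ large.
The $\kappa$-derivative of the inner part is $O_\rho(T)$, on a strip of width
$O_\rho(T^{-1/2})$.

Only these inner parts are not small. Their total output $q_k(\kappa)$ on the
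branch $k$ is supported where $\chi=1$, and the Schur test gives
$\|\partial_\kappa q_k\|\le C_\rho\sqrt T$. The branches are disjoint, so
$\|q_k\|\le C(\|Q_Jf\|+\eta)$. Truncating the Fourier transform of $q_k$ at
$|\xi|=R\sqrt T$ and multiplying back by $\chi$ changes $q_k$ by
$O(C_\rho/R)$. It remains to take $R$ large. $\square$

\smallskip
{\bf Lemma 3.} {\em For fixed $\Lambda$ and $R$, uniformly in
$z,s\in[T,\Lambda T]$,}
\[
 \|S(z,s)e^{-isH}f_k\|\le[C(1+\ln\Lambda)+o(1)]\,\|\hat q_k\|
 \qquad(T\to\infty),
\]
{\em with $C$ independent of $\Lambda$ and $R$.}

\smallskip
{\em Proof.} Fix $|\xi|\le R\sqrt T$. We apply stationary phase and then expand
$s\phi_k(v-\xi/s)$ to second order in $\xi$. This gives, with an $L^2$ error
$O(T^{-1/2})$,
\begin{equation}\label{init}
 e^{-isH}f_{k,\xi}\simeq s^{-1/2}e^{is\phi_k-i\xi\kappa_k}\gamma\psi_k,\qquad
 \gamma=\sqrt{\frac{2\pi}{|D_k|}}\;\chi\,
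 e^{-i(\pi/4)\,{\rm sign}D_k+i\xi^2\kappa_k'/2s}.
\end{equation}
We say that an amplitude has {\em size} $T^{-a}$ if its derivatives
$\partial_v^m(z\partial_z)^n$ are $O(T^{-a+m/2})$, up to powers of $\ln T$. For
envelopes $W_j$ of size one supported in ${\rm supp}\,\chi$, take
\[
 w=z^{-1/2}\sum_je^{iz\phi_j}\big(W_j\psi_j-iz^{-1}D_jW_j'\psi_j'\big).
\]
By Eq.~(\ref{wkb}) and the first identity (\ref{ids}), the residual of size
$T^{-1/2}$ in Eq.~(\ref{lin}) cancels. The terms of size $T^{-1}$ with phases
other than the $\phi_j$ are removable. For the phase $\phi_j$, the projection on
$\psi_j$ is
\begin{equation}\label{model}
 i\partial_zW_j+\frac{D_j}{2z^2}W_j''
 +\frac1z\Big[h_jW_j+a_j\sum_lG_{jl}(\bar a_lW_l+a_l\bar W_l)\Big].
\end{equation}
Here we used $1+D_j(\frac12-\kappa_j')=D_j/2$. If expression (\ref{model}) has
size $T^{-3/2}$, then corrections of size $T^{-1}$ reduce the whole residual to
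size $T^{-3/2}$.

To achieve this, take a complex constant $c$ and set
\[
 W_j=e^{ih_j\ln z}\Big(c\,y_je^{-i\xi\kappa_k}
     +\overline{c\,\tilde y_je^{-i\xi\kappa_k}}\Big).
\]
For each $v$ and $\xi$, let the vector ${\bf y}=(y,\tilde y)$ solve
\begin{equation}\label{ode}
 iz\,\partial_z{\bf y}=(\sigma{\bf D}+{\bf N}){\bf y},\qquad
 \sigma=\frac{\xi^2\kappa_k'^2}{2z},\qquad {\bf D}={\rm diag}(D_j,-D_j),
\end{equation}
where
\[
 {\bf Ny}=(-b_j\mu_j,\ \bar b_j\mu_j),\qquad
 \mu_j=\sum_lG_{jl}(\bar b_ly_l+b_l\tilde y_l).
\]
At $z=s$ we take $y_k=\gamma e^{-ih_k\ln s}$, with all other components zero.
The coefficients of Eq.~(\ref{ode}) are smooth functions of $v$, $z/T$, and
$\xi/\sqrt T$. So the derivatives of ${\bf y}$ in these variables are bounded by
powers of $\ln T$. The terms of (\ref{model}) that Eq.~(\ref{ode}) omits have at
most one $v$-derivative on $e^{\mp i\xi\kappa_k}$, and so have size $T^{-3/2}$.

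Equation~(\ref{ode}) is a multi-wave version of the scalar system in
Refs.~\cite{BV,SW}. We follow their use of nilpotency to show that its
propagator on a block is at most $C(1+\ln\Lambda)$, uniformly in $\xi$.

The two diagonal blocks of ${\bf N}$ are Hermitian, because $G$ is real and
symmetric. By (b), the off-diagonal part of ${\bf N}$ equals $[{\bf D},X]$ for a
bounded matrix $X$. Where $\sigma$ exceeds a large constant $\sigma_0$, the
substitution ${\bf y}=(1-X/\sigma){\bf y}_1$ makes the matrix in
Eq.~(\ref{ode}) Hermitian up to $O(1/\sigma)$. The propagator there is bounded,
since $\int_{\sigma_0}^\infty\sigma^{-2}d\sigma<\infty$.

Now let $\sigma\le\sigma_0$ for $z\ge z_1$, and put $\tau=\ln(z/z_1)$. Direct
substitution shows that ${\bf N}^2=0$. Setting
${\bf y}=(1-i\tau{\bf N}){\bf y}_2$, we find
\[
 |\partial_\tau{\bf y}_2|\le Ce^{-\tau}(1+\tau)^2|{\bf y}_2| .
\]
The coefficient is integrable, so the propagator between $z_1$ and $z$ is at
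most $C(1+\tau)$ in either direction. Since $\sigma$ is monotone in $z$, the two
regimes together give the claimed bound.

Duhamel's formula, Eq.~(\ref{init}), and $\|S\|\le\Lambda^C$ now give
\[
 S(z,s)\big[c\,e^{-isH}f_{k,\xi}\big]
 =z^{-1/2}\sum_je^{iz\phi_j}W_j\psi_j+O(|c|\,T^{-1/2}\ln^CT)
\]
in $L^2$. We put $c=\hat q_k(\xi)$ and integrate over $\xi$. The errors total
$o(1)\|\hat q_k\|$, because $\int|\hat q_k|d\xi\le C_RT^{1/4}\|\hat q_k\|$.

In the variable $\kappa=\kappa_k(v)$, the main terms are pseudodifferential
operators acting on $q_k$. Their symbols are $y_j$ and $\tilde y_j$, cut off
smoothly to $|\xi|\le2R\sqrt T$. The norm of such an operator is at most a
constant times the supremum of finitely many derivatives of its symbol,
including the symbol itself~\cite{CVa}. After the unitary dilation
$\kappa\to T^{-1/4}\kappa$, $\xi\to T^{1/4}\xi$, all derivatives of positive
order tend to zero. The norm is thus at most
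$C\sup|{\bf y}|+o(1)\le C(1+\ln\Lambda)+o(1)$. $\square$

\smallskip
We can now prove Eq.~(\ref{stab}). Let $S_0$ be the unitary propagator of
$H-2g|U|^2$, and let $\|f\|=1$. Then
\[
 S(z,s)f=S_0(z,s)f+\int_s^zS(z,r)\big[igU^2\,\overline{S_0(r,s)f}\big]dr .
\]
The part containing $1-\chi_0$ is at most
$\varepsilon|\int_s^z\|S(z,r)\|dr/r|$. For the rest, divide the range into at
most $1+\ell^{-1}\ln\Lambda$ intervals $J$ of logarithmic length at most $\ell$.
Within $J$, both propagators differ from the linear lattice propagator by
$O(\ell)$. If $r_J\in J$, the contribution of $J$ is therefore
\[
 \pm S(z,r_J)e^{-ir_JH}Q_Jf_J+O_\Lambda(\ell^2),\qquad
 f_J=e^{ir_JH}S_0(r_J,s)f .
\]
Here $\|f_J\|=1$ and $\|Q_Jf_J\|\le C\ell$. By Lemmas~2 and~3, the norm of this
contribution is at most
\[
 C(1+\ln\Lambda)(\ell+\eta)+O_\Lambda(\ell^2+\eta)+o(1).
\]
We choose first $\ell$ small, then $\eta$ small, and then $T$ large. Summing
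over $J$ gives
\[
 \|S(z,s)\|\le C(1+\ln\Lambda)^2
 +\varepsilon\Big|\int_s^z\|S(z,r)\|\frac{dr}r\Big| ,
\]
where $C$ depends on $\varepsilon$ but not on $\Lambda$. By Gronwall's
inequality, $\|S\|\le C(1+\ln\Lambda)^2\Lambda^\varepsilon$. We fix $\Lambda$ so
large that this is at most $\Lambda^{2\varepsilon}$, and multiply the bounds
over consecutive blocks. As $\varepsilon$ is arbitrary, this proves the $L^2$
version of Eq.~(\ref{stab}).

The $H^1$ version follows from the energy identity for Eq.~(\ref{lin}),
\[
 \frac d{dz}\Big[\langle w,Hw\rangle
 -\int g\big(2|U|^2|w|^2+{\rm Re}\,U^2\bar w^2\big)dx\Big]
 =-\int g\big(2|w|^2\partial_z|U|^2+{\rm Re}\,\bar w^2\partial_zU^2\big)dx .
\]
Its right side is $O(1/z)\|w\|^2$, so it is controlled by the $L^2$ bound. We
integrate the identity for $H^2$ data and extend the result by density.

\medskip
{\em Exact beam vs. ansatz.} The space $H^1$ is an algebra, and
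$\|U\|_{W^{1,\infty}}\le Cz^{-1/2}$. Therefore, whenever
$\|w_1\|_{H^1},\|w_2\|_{H^1}\le m\le1$,
\begin{equation}\label{lip}
 \|{\cal N}(U+w_1)-{\cal N}(U+w_2)-L(w_1-w_2)\|_{H^1}
 \le C(z^{-2}+z^{-1/2}m+m^2)\|w_1-w_2\|_{H^1}.
\end{equation}
The field $E=E_a+w$ solves Eq.~(\ref{NLS}) if
\begin{equation}\label{fix}
 w(z)=-\int_z^\infty S(z,s)\,
 \Big[i\big({\cal R}+{\cal N}(E_a+w)-{\cal N}(E_a)-Lw\big)(s)\Big]ds .
\end{equation}
Consider the ball $\sup_{z\ge z_0}z^\beta\|w\|_{H^1}\le1$, with
$1/2<\beta\le3/4$. Use Eqs.~(\ref{res}) and (\ref{lip}), and Eq.~(\ref{stab})
with $\varepsilon=1/4$. On this ball the right side of Eq.~(\ref{fix}) is
\[
 O(z^{-1}\ln^2z+z^{1/2-2\beta})
\]
in $H^1$, and its Lipschitz constant is $O(z_0^{1/2-\beta})$. For large $z_0$ it
is a contraction. The choice $\beta=3/4$ gives Eq.~(\ref{main}).

Any solution with $\|E-U\|_{H^1}=O(z^{-\beta})$, $\beta>1/2$, satisfies
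Eq.~(\ref{fix}), because $S(z,s)w(s)\to0$ as $s\to\infty$. After a slight
decrease of $\beta$, it lies in one of these balls for large $z$. Uniqueness
follows there, and for smaller $z$ it follows from uniqueness for the initial
value problem. If $|{\cal F}|\le C(1+I)$, conservation of power and energy and
the Gagliardo--Nirenberg inequality bound the $H^1$ norm, so the solution
extends to $z=0$~\cite{Caz}. This proves (i).

For (ii), put $n(z)=z^{-\varepsilon}\|\tilde E-E\|_{H^1}$. Duhamel's formula
from $z_0$, with Eqs.~(\ref{main}), (\ref{stab}), and (\ref{lip}), gives
\[
 n(z)\le C\eta+C\int_{z_0}^z
 \big(s^{-3/2}\ln^2s+s^{\varepsilon-1/2}n+s^{2\varepsilon}n^2\big)\,n\,ds .
\]
Gronwall's inequality and continuity then yield $n\le C\eta$ for as long as
$\eta z^{1/2+\varepsilon}$ is small. The theorem is proved. $\square$

\smallskip
The result has a simple meaning in terms of the spectrum. Let $h$ be the
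function on the $N$ bands that equals $h_j$ on the branch $j$. Then the
Bloch-wave spectrum of $E(z)$ is
\begin{equation}\label{spec}
 B\,e^{-i\omega z+ih\ln z}+o(1)\quad\hbox{in }L^2 .
\end{equation}
To see this, keep $h$ fixed. If $B$ vanishes near the exceptional waves,
stationary phase shows that the field with spectrum (\ref{spec}) is $U+o(1)$.
Both fields depend linearly on $B$ with $L^2$ bounds uniform in $z$, so the
general case follows by approximation.

Thus the power spectrum converges to $|B|^2$, and {\em the net transfer of power
between bands dies out}, while their phases remain coupled. Comparing
Eq.~(\ref{spec}) at distances $z$ and $\lambda z$, for all $\lambda>0$, shows
that $E$ approaches a linear beam only if $hB\equiv0$. If $g\not\equiv0$ has one
sign, as in Ref.~\cite{SNKK}, this forces $B=0$. For all nonzero beams of the
theorem in such a medium, the logarithmic correction to the linear relation is
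necessary.

The theorem prescribes the far field and finds the input. It does not assert
that every input, for example a Gaussian beam, has such a far field at all
distances. Spectra that do not vanish on the exceptional rays, which include the
zero-diffraction caustics, are covered only as small perturbations, over the
distances given in (ii). We also require more smoothness than the results for a
homogeneous medium~\cite{KM,SW}.

\medskip
In conclusion, we have obtained the nonlinear counterpart of the relation
between the Bloch-wave spectrum and the far field of a one-dimensional lattice.
It holds at arbitrary power, for any finite number of bands, and for a class of
smooth spectra of finite codimension. The leading nonlinear effect at large
distances is a logarithmic phase, set by the intensity overlaps of the Bloch
waves that share a ray.

\end{document}
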